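\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Bes}{\dot B^{-1+2/p}_{p,1}}
\newcommand{\bydef}{\overset{\mathrm{def}}{=}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\loc}{\mathrm{loc}}

\title[Inhomogeneous Navier--Stokes--Maxwell: a short proof]{A short proof of global well-posedness for the planar inhomogeneous Navier--Stokes--Maxwell equations}
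\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ars\'enio, Houamed and Said-Houari have shown that the planar inhomogeneous Navier--Stokes--Maxwell equations have global solutions, bounded uniformly in the speed of light, when the density is close to a constant, the initial velocity lies in $\dot B^{-1+2/p}_{p,1}$, with $1<p<2$, and the initial electromagnetic field lies in $H^s$, with $2-\frac2p\le s<1$. For $s>\frac12$, they have also shown uniqueness among all energy solutions.

We give a short proof of this theorem, based on one linear estimate for the Stokes system with a rough density and a drift. The global bounds follow from a single logarithmic Gr\"onwall inequality. Uniqueness follows from a duality argument which needs no bound on derivatives of the acceleration. As a by-product, the Lipschitz bound on the velocity is also uniform in the speed of light.
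\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a viscous, incompressible and electrically conducting fluid in the plane. Its density $\rho$, its velocity $u$, its pressure $\pi$ and the electromagnetic field $(E,B)$ satisfy
\begin{equation}\label{NSM}
\begin{cases}
\begin{aligned}
\text{\tiny(Mass)}&&&\partial_t\rho+\div(\rho u)=0,\\
\text{\tiny(Momentum)}&&&\partial_t(\rho u)+\div(\rho u\otimes u)-\nu\Delta u+\nabla\pi=j\times B,\\
\text{\tiny(Amp\`ere)}&&&\tfrac1c\partial_tE-\nabla\times B=-j,\\
\text{\tiny(Faraday)}&&&\tfrac1c\partial_tB+\nabla\times E=0,\\
\text{\tiny(Ohm)}&&&j=\sigma\big(cE+\Pi(u\times B)\big),\\
&&&\div u=\div B=0,
\end{aligned}
\end{cases}
\end{equation}
on $\R^+\times\R^2$, with initial data $(\rho_0,u_0,E_0,B_0)$. Vector fields have three components, and $\nabla=(\partial_1,\partial_2,0)$. The viscosity $\nu$, the conductivity $\sigma$ and the speed of light $c$ are positive constants. We treat the two usual forms of Ohm's law together. In the compressible law, $\Pi=\id$. In the incompressible law, $\Pi$ is Leray's projector $\PP$ and one requires that $\div E=0$.

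By an \emph{energy solution}, we mean a solution of this Cauchy problem in the sense of distributions such that, on every bounded time interval,
\[
\rho\in L^\infty_{t,x},\qquad u,E,B\in L^\infty_tL^2_x,\qquad \nabla u,\,j\in L^2_{t,x},
\]
and such that, for almost every $t>0$,
\begin{equation}\label{energy}
\norm{(\sqrt\rho\,u,E,B)(t)}_{L^2}^2+2\int_0^t\Big(\nu\norm{\nabla u}_{L^2}^2+\frac1\sigma\norm j_{L^2}^2\Big)d\tau\le\norm{(\sqrt{\rho_0}\,u_0,E_0,B_0)}_{L^2}^2 .
\end{equation}
As usual, the momentum equation is tested against divergence-free fields only.

\subsection{Overview of earlier work}

The bound \eqref{energy} gives no strong compactness for either factor of the Lorentz force $j\times B$. For this reason, one builds global solutions by propagating some Sobolev regularity of $(E,B)$. When the density is constant, this was done by Masmoudi \cite{M10}, who controlled the supremum of the velocity by a logarithm of Sobolev norms of the electromagnetic field. Ars\'enio and Gallagher \cite{AG20} then obtained a bound of this kind in $L^2_tL^\infty_x$ which is uniform in $c$.

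When $E=B=0$, one recovers the inhomogeneous Navier--Stokes equations. Danchin and Wang \cite{DW23} proved their global well-posedness for a bounded density close to a constant and $u_0\in\Bes$, by means of time weights and maximal regularity in Lorentz spaces. For the later progress on the uniqueness of weak solutions, we refer to Crin-Barat, \v Skondri\'c and Violini \cite{CSV24}, to Hao, Shao, Wei and Zhang \cite{HSWZb}, and to \v Skondri\'c \cite{S25}.

The full system \eqref{NSM} was solved by Ars\'enio, Houamed and Said-Houari \cite{AHS}, who combined and refined the methods of \cite{AG20} and \cite{DW23}. We know of no other proof of their result.

\subsection{Aim and main result}

Our aim is to give a simpler proof of \cite[Theorem 1.1]{AHS}, which we state in the following form.

\begin{theorem}\label{thm:main}
Let $p,q\in(1,2)$ satisfy $\frac1p+\frac1q=\frac32$, and set $s_*\bydef2-\frac2p$. There is $\varepsilon\in(0,\frac12]$, depending only on $p$, with the following property. Let $s\in[s_*,1)$ and
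\[
\norm{\rho_0-1}_{L^\infty}\le\varepsilon,\qquad u_0\in\Bes(\R^2),\qquad(E_0,B_0)\in H^s(\R^2),
\]
with $\div u_0=\div B_0=0$, and with $\div E_0=0$ if $\Pi=\PP$. Then \eqref{NSM} has a global energy solution such that
\begin{equation}\label{maxprinciple}
\norm{\rho(t)}_{L^\infty}=\norm{\rho_0}_{L^\infty},\qquad\norm{\rho(t)-1}_{L^\infty}=\norm{\rho_0-1}_{L^\infty},
\end{equation}
for all $t\ge0$, and such that, uniformly in $c\in(0,\infty)$,
\begin{equation}\label{bounds}
\begin{gathered}
u\in L^\infty_\loc(\R^+;\Bes)\cap L^2_\loc(\R^+;\dot H^1\cap L^\infty)\cap L^{q,1}_\loc(\R^+;\dot W^{2,p}),\\
(E,B)\in L^\infty_\loc(\R^+;H^s),\qquad cE,\,j\in L^2_\loc(\R^+;H^s).
\end{gathered}
\end{equation}

If, in addition, $s>\frac12$, then $u\in L^1_\loc(\R^+;\dot W^{1,\infty})$, uniformly in $c$, and there is no other energy solution with the same data.
\end{theorem}

\begin{remark}
The smallness condition is that of \cite{AHS}. In both proofs, it serves to absorb $(\rho-1)\partial_tu$ in maximal regularity estimates, whose constants depend on the fixed exponents. The uniformity in $c$ of the Lipschitz bound is not obtained in \cite{AHS}.
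\end{remark}

Existence is proved in Section \ref{sec:existence}, the Lipschitz bound in Section \ref{sec:lip}, and uniqueness in Section \ref{sec:unique}. No result of \cite{AHS} or \cite{DW23} is used. The classical tools on which we rely are stated in the appendix.

\subsection{Difficulties and strategy of proof}

\subsubsection*{Global bounds}

As in \cite{AHS}, we write $u=v+w$, where $v$ carries the initial velocity, $w$ is driven by the Lorentz force, and both are advected by $u$. In \cite{AHS}, the estimate of $v$ involves a Lorentz norm of $w$ which is not controlled by the energy. This calls for a logarithmic interpolation inequality in Lorentz spaces, followed by a nonlinear iteration in time.

We regard the equation for $v$ as a linear one, in the spirit of \cite{Z20,D24}. In \emph{Lebesgue} spaces, its maximal regularity constants depend on the drift only through its $L^4_{t,x}$ norm; a special case of this is used for $w$ in \cite[Lemma 2.3]{AHS}. Interpolating the solution operator then gives the same in Lorentz spaces. Hence $v$ is bounded in terms of the data alone, and the logarithmic argument of \cite{M10,AG20} closes with one Gr\"onwall inequality. To construct the solution, we delay two coefficients in time, as is done for the drift in \cite{CKN}. No smoothing is needed.

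\subsubsection*{Uniqueness}

Let $D_i=\partial_t+u_i\cdot\nabla$ be the material derivatives of two solutions, the second one being regular. The main error in their comparison is
\[
R=\rho_1D_1u_2-\rho_2D_2u_2 .
\]
Since $\rho_1-\rho_2$ is controlled only in a negative Sobolev space, the arguments of \cite{DW23,AHS,CSV24,HSWZb} require bounds on spatial derivatives of the acceleration $D_2u_2$. For \eqref{NSM}, one must then differentiate the momentum equation and the Lorentz force in time, which takes up all of \cite[Section 5]{AHS}.

We avoid this step. We write $\rho_1-\rho_2=-\div m$, for a field $m$ such that
\begin{equation}\label{null}
\iint R\cdot\phi=\iint\big((m\cdot\nabla\phi)\cdot D_2u_2-(m\cdot\nabla u_2)\cdot D_2\phi\big)
\end{equation}
for all test fields $\phi$. Only first derivatives of $u_2$ appear here. In exchange, $\phi$ must have a time derivative, so it cannot be $u_1-u_2$. We therefore remove the error $R$ with a linear corrector $z$, which we estimate by duality. The remainder $u_1-u_2-z$ obeys an energy estimate in which only one density appears.

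Several parts of this argument have antecedents. The field $m$ is a variant of the displacement field of linear stability theory \cite{FR60}, and \eqref{null} can be seen as an Eulerian substitute for the Lagrangian coordinates of \cite{DM12}. Backward dual problems are used to prove uniqueness in \cite{H06,PT23,HSWZa}. The relative energy, and the estimate of the density along the regular flow, are used as in \cite{CSV24}. Our contribution to this part is the use of \eqref{null} together with the corrector.

\subsection{Notation}

We take $\nu=\sigma=1$. Other values change the constants below, but not $\varepsilon$. We fix an arbitrary $T\in(0,\infty)$ and write
\[
\norm\cdot_k=\norm\cdot_{L^k(\R^2)},\qquad L^rZ=L^r(0,T;Z),\qquad L^r_tZ=L^r(0,t;Z),
\]
and similarly for the Lorentz spaces $L^{r,\ell}$. Conjugate exponents carry a prime, and $\frac1{r^*}\bydef\frac1r-\frac14$ for $1<r<4$. An integral without limits is taken over $\R^2$. We set
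\[
D_b\bydef\partial_t+b\cdot\nabla,\qquad\cI g(t)\bydef\int_0^te^{(t-\tau)\Delta}g(\tau)\,d\tau .
\]

We denote by $\cV$ and $\cX$ the spaces of divergence-free fields with finite norms
\[
\norm z_\cV\bydef\norm z_{L^\infty L^2}+\norm{\nabla z}_{L^2L^2},\qquad
\norm z_\cX\bydef\norm z_{C([0,T];L^2)}+\norm{(\partial_tz,\nabla^2z)}_{L^qL^p}.
\]
The inequalities \eqref{GN1} and \eqref{GN2} give, with constants independent of $T$,
\begin{equation}\label{embed}
\cV\hookrightarrow L^rL^k\quad\text{if }\ \tfrac1r+\tfrac1k=\tfrac12,\ k<\infty,\qquad\text{and}\qquad\cX\hookrightarrow\cV\cap L^2L^\infty .
\end{equation}
In particular, $\cV$ embeds in $L^4L^4$, in $L^{q'}L^{p'}$ and in $L^{p'}L^{q'}$. Thus, elements of $\cV$ can be integrated against elements of $L^qL^p$, and $D_b$ maps $\cX$ continuously into $L^qL^p$ if $b\in\cV$. Finally, $H^s\hookrightarrow L^{q'}$ because $s\ge s_*$, so that
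\begin{equation}\label{force}
\norm{j\times\beta}_p\lesssim\norm j_2\norm\beta_{H^s}.
\end{equation}
No constant in Sections \ref{sec:existence} and \ref{sec:lip} depends on $c$.

\section{Linear estimates and existence of global solutions}\label{sec:existence}

\subsection{Energy identity for the electromagnetic field}

Consider Maxwell's equations
\begin{equation}\label{maxwell}
\tfrac1c\partial_tE-\nabla\times B=-j,\qquad\tfrac1c\partial_tB+\nabla\times E=0 .
\end{equation}
For $j=0$, they generate a unitary group on each space $H^\gamma$. By Duhamel's formula, solutions in $L^\infty H^\gamma$ with currents in $L^2H^\gamma$ are continuous in time, and any two of them satisfy
\begin{equation}\label{cross}
\frac d{dt}\big\langle(E_1,B_1),(E_2,B_2)\big\rangle_{H^\gamma}=-\langle j_1,cE_2\rangle_{H^\gamma}-\langle j_2,cE_1\rangle_{H^\gamma}.
\end{equation}

\begin{lemma}\label{lem:maxwell}
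Let $\gamma\ge0$, $(E_0,B_0)\in H^\gamma$ and $G\in L^2H^\gamma$. Then \eqref{maxwell}, with $j=cE+G$, has a unique solution in $C([0,T];H^\gamma)$, and
\[
\norm{(E,B)(t)}_{H^\gamma}^2+\norm{(cE,j)}_{L^2_tH^\gamma}^2=\norm{(E_0,B_0)}_{H^\gamma}^2+\norm G_{L^2_tH^\gamma}^2 .
\]
\end{lemma}

\begin{proof}
The term $cE$ is a bounded perturbation of the generator, which gives existence and uniqueness. The identity follows from \eqref{cross}, since $-2\langle j,cE\rangle=\norm G^2-\norm j^2-\norm{cE}^2$.
\end{proof}

\subsection{Maximal regularity with a density and a drift}

We call $(\rho,b)$ an \emph{admissible pair} if
\[
b\in\cV,\qquad\partial_t\rho+\div(\rho b)=0,\qquad\norm{\rho-1}_{L^\infty L^\infty}\le\varepsilon .
\]
By Lemma \ref{lem:DL}, every $b\in\cV$ determines a unique admissible pair with $\rho(0)=\rho_0$. To such a pair, we attach the linear operator
\[
\cL z\bydef\PP(\rho D_bz)-\Delta z,
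\]
acting on divergence-free fields. We invert it with the following elementary lemma. An operator $K$ is \emph{causal} if, for each $t$, the restriction of $Kg$ to $(0,t)$ depends only on that of $g$.

\begin{lemma}\label{lem:volterra}
Let $K$ be a bounded causal linear operator on $L^rL^k$. Suppose that $(0,T)$ is divided into $N$ intervals $I$ such that $\norm{\mathbf 1_IK\mathbf 1_I}\le\frac12$. Then $\sum_n\norm{K^n}$ is finite, and bounded in terms of $N$ and $\norm K$.
\end{lemma}

\begin{proof}
By causality, $K^n$ is the sum of the products $\mathbf 1_{I_n}K\mathbf 1_{I_{n-1}}\cdots K\mathbf 1_{I_0}$ over nondecreasing sequences of intervals. There are at most $(n+2)^N$ such sequences, and each one changes interval fewer than $N$ times. Hence $\norm{K^n}\le(n+2)^N(1+2\norm K)^N2^{-n}$.
\end{proof}

We now fix a compact interval $J\subset(1,4)$ whose interior contains $p$, $q$, $2p$, $2q$, $\frac43$ and $3$. The next proposition determines $\varepsilon$.

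\begin{proposition}\label{prop:stokes}
If $\varepsilon=\varepsilon(p)$ is small enough, then, for every admissible pair, there is a causal linear operator $\cS$ such that $z=\cS f$ solves
\begin{equation}\label{stokes}
\cL z=\PP f,\qquad\div z=0,\qquad z(0)=0,
\end{equation}
and satisfies
\begin{equation}\label{MRdrift}
\norm{(\partial_tz,\nabla^2z,b\cdot\nabla z)}_{L^r_tL^k}\le C\norm f_{L^r_tL^k},
\end{equation}
for all $r,k\in J$ and $t\le T$. If $r$ is interior to $J$, the same estimate holds with $L^{r,1}$ in place of $L^r$. The constant $C$ depends only on the exponents and on an upper bound for $\norm b_{L^4L^4}$.

Moreover, $\cS f$ is the only solution of \eqref{stokes} of the form $\cI g$, with $g$ in a finite sum of the spaces $L^rL^k$, $r,k\in J$.
\end{proposition}

\begin{proof}
For $z=\cI g$, the problem \eqref{stokes} is equivalent to
\[
g+Kg=\PP f,\qquad\text{where}\quad Kg\bydef\PP\big((\rho-1)\partial_t\cI g+\rho\,b\cdot\nabla\cI g\big).
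\]
The operator $K$ is causal. By the heat estimate \eqref{MR} and H\"older's inequality,
\[
\norm{\mathbf 1_IKg}_{L^rL^k}\le C_J\big(\varepsilon+\norm b_{L^4(I;L^4)}\big)\norm g_{L^rL^k},
\]
for every interval $I$, where $C_J\ge1$ depends only on $J$. We take $\varepsilon=1/(4C_J)$, and we divide $(0,T)$ into at most $1+\varepsilon^{-4}\norm b_{L^4L^4}^4$ intervals on which $\norm b_{L^4(I;L^4)}\le\varepsilon$. By Lemma \ref{lem:volterra}, we may define
\[
\cS f\bydef\cI\sum_{n\ge0}(-K)^n\PP f ,
\]
and \eqref{MRdrift} follows from \eqref{MR} and causality. This formula does not involve $(r,k)$, so real interpolation \eqref{realinterp} gives the Lorentz estimate. Uniqueness holds because $K^ng\to0$ for every $g$ in a finite sum of the spaces above.
\end{proof}

By Lemma \ref{lem:heat}, $\cS$ maps $L^qL^p$ into $\cX$. Every $z\in\cX$ with $z(0)=0$ equals $\cI(\partial_tz-\Delta z)$, so the uniqueness statement applies in $\cX$.

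\begin{lemma}[The $v$-part]\label{lem:v}
For every admissible pair, there is a unique $v\in\cX$ such that $\cL v=0$ and $v(0)=u_0$. With $C$ as in Proposition \ref{prop:stokes}, it satisfies
\[
\norm v_{\cX\cap L^\infty\Bes}+\norm{(\partial_tv,\nabla^2v,b\cdot\nabla v)}_{L^{q,1}L^p}+\norm{t^{-\frac14}v}_{L^{2p,1}L^{2q}}\le C\norm{u_0}_{\Bes}.
\]
\end{lemma}

\begin{proof}
Let $z_0=e^{t\Delta}u_0$. Then $\cL z_0=\PP f_0$, where $f_0=(\rho-1)\partial_tz_0+\rho\,b\cdot\nabla z_0$ is bounded in $L^{q,1}L^p$ by Lemma \ref{lem:heat}. Set $v=z_0-\cS f_0$. Proposition \ref{prop:stokes} bounds $\partial_tv-\Delta v$ in $L^{q,1}L^p$, and a second use of Lemma \ref{lem:heat} gives the estimate.
\end{proof}

The next lemma justifies all our energy computations for the fluid.

\begin{lemma}\label{lem:product}
The divergence-free fields of class $C_c^\infty([0,T]\times\R^2)$ are dense in $\cX$. For every admissible pair and all $y,z\in\cX$,
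\begin{equation}\label{product}
\Big[\int\rho\,y\cdot z\Big]_0^t=\int_0^t\!\!\int\rho\,(D_by\cdot z+y\cdot D_bz).
\end{equation}
For $y\in\cV$ and $z\in\cX$, one has, at almost every time,
\begin{equation}\label{pairing}
\int\cL z\cdot y=\int(\rho D_bz\cdot y+\nabla z:\nabla y).
\end{equation}
\end{lemma}

\begin{proof}
Smooth truncations to the frequencies $2^{-n}\lesssim|\xi|\lesssim2^n$ converge strongly to the identity on $L^2$ and $L^p$, and hence on $\cX$. If $z\in\cX$ has its spectrum in an annulus, then $A=\nabla\times(-\Delta)^{-1}z$ and all its spatial derivatives belong to $C([0,T];L^2)\cap W^{1,q}(0,T;L^p)$. Therefore $\nabla\times(\chi(x/n)A)\to z$ in $\cX$, for any cutoff $\chi$ equal to $1$ near the origin. Mollifying in time completes the proof of density.

For test fields, \eqref{product} is the continuity equation tested against $y\cdot z$. Both sides are continuous on $\cX\times\cX$, by \eqref{embed}. The identity \eqref{pairing} extends from test fields $z$ in the same way.
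\end{proof}

In particular, for $u\in\cX$ and $f\in L^qL^p$, the equation $\cL u=\PP f$ is equivalent to the weak formulation
\begin{equation}\label{weak}
\Big[\int\rho u\cdot\phi\Big]_0^t=\int_0^t\!\!\int(\rho u\cdot D_b\phi-\nabla u:\nabla\phi+f\cdot\phi),
\end{equation}
for all divergence-free test fields $\phi$ and almost every $t$.

\subsection{The system with frozen coefficients}

Given $b\in\cV$ and $\beta\in L^\infty H^s$, we consider the linear system
\begin{equation}\label{frozen}
\begin{cases}
\partial_t\rho+\div(\rho b)=0,\qquad\cL u=\PP(j\times\beta),\\
(E,B)\text{ solves \eqref{maxwell} with }j=cE+\Pi(u\times\beta),
\end{cases}
\end{equation}
with the data of Theorem \ref{thm:main}. It coincides with \eqref{NSM} when $(b,\beta)=(u,B)$.

\begin{lemma}\label{lem:frozen}
The system \eqref{frozen} has a unique solution with $\rho$ bounded, $u\in\cX$ and $(E,B)\in L^\infty H^s$. It satisfies \eqref{maxprinciple}, and \eqref{energy} with equality for all $t\le T$. Moreover,
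\[
u=v+w,\qquad w\bydef\cS(j\times\beta),
\]
where $v$ is given by Lemma \ref{lem:v}.
\end{lemma}

\begin{proof}
Lemma \ref{lem:DL} provides $\rho$ and \eqref{maxprinciple}. Given $j\in L^2L^2$, set $u=v+\cS(j\times\beta)$. This field lies in $\cX$ by \eqref{force}, and so $G=\Pi(u\times\beta)$ lies in $L^2H^s$ by \eqref{embed} and \eqref{prodlaw}. Lemma \ref{lem:maxwell} then produces $(E,B)$ and a new current $\tilde j$. The solutions of \eqref{frozen} correspond to the fixed points of the affine map $j\mapsto\tilde j$.

The linear part $K$ of this map is causal. By Lemma \ref{lem:maxwell} with $\gamma=0$,
\[
\norm{Kj}_{L^2L^2}\le\norm\beta_{L^\infty L^2}\norm{\cS(j\times\beta)}_{L^2L^\infty}\le C\norm\beta_{L^\infty H^s}^2\norm j_{L^qL^2}.
\]
Since $q<2$, the norm of $K\mathbf 1_I$ on $L^2L^2$ is $O(|I|^{1/q-1/2})$. Thus $\id-K$ is invertible by Lemma \ref{lem:volterra}, and there is exactly one fixed point.

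Taking the divergence of \eqref{maxwell} shows that $\div B=0$, and that $\div E=\div j=0$ if $\Pi=\PP$. For both laws, it follows that $\int j\cdot cE=\norm j_2^2+\int(j\times\beta)\cdot u$. The energy identity is now a consequence of \eqref{cross}, \eqref{product} and \eqref{pairing}.
\end{proof}

\subsection{Logarithmic estimate and global bounds}

\begin{proposition}\label{prop:bounds}
Suppose that the solution of \eqref{frozen} satisfies
\begin{equation}\label{closing}
\norm b_{L^4L^4}\le\norm u_{L^4L^4}\qquad\text{and}\qquad\norm{\beta(t)}_{H^s}\le\norm B_{L^\infty_tH^s}\quad\text{for a.e. }t .
\end{equation}
Then all the norms in \eqref{bounds}, taken on $(0,T)$, as well as $\norm u_\cX$, are bounded in terms of $T$, $p$, $s$ and the norms of the data.
\end{proposition}

\begin{proof}
Let $C_0$ denote constants depending only on $p$, $s$ and the norms of the data. The energy identity gives $\norm u_\cV+\norm j_{L^2L^2}\le C_0$, whence $\norm b_{L^4L^4}\le C_0$. Lemma \ref{lem:v} then gives $\norm v_\cX\le C_0$. By \eqref{embed}, the function
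\[
a\bydef\norm{\nabla u}_2^2+\norm j_2^2+\norm{\nabla v}_2^2+\norm v_\infty^2
\]
therefore satisfies $\int_0^Ta\le C_0$. Consider the finite nondecreasing function
\[
F(t)\bydef e+\norm{(E,B)}_{L^\infty_tH^s}^2+\norm{(cE,j)}_{L^2_tH^s}^2 .
\]
Lemma \ref{lem:maxwell}, the product law \eqref{prodlaw} and \eqref{closing} yield
\begin{equation}\label{F1}
F(t)\le C_0+C_0\int_0^t\big(a+\norm w_\infty^2\big)F\,d\tau .
\end{equation}
We apply the logarithmic inequality \eqref{BG} to $w(\tau)=u(\tau)-v(\tau)$, with $\Lambda=F(\tau)$, and find that
\[
\norm w_\infty^2F\le C_0\big(aF\log F+1+\norm{\nabla^2w}_p^2\big).
\]
To control the last term, we use \eqref{MRdrift} with $(r,k)=(2,p)$ and \eqref{force}:
\begin{equation}\label{wbound}
\int_0^t\norm{(\partial_tw,\nabla^2w)}_p^2\,d\tau\le C_0\int_0^t\norm j_2^2\norm\beta_{H^s}^2\,d\tau\le C_0\int_0^taF\,d\tau .
\end{equation}
Hence \eqref{F1} becomes
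\[
F(t)\le C_0(1+t)+C_0\int_0^taF\log F\,d\tau ,
\]
and the logarithmic Gr\"onwall lemma gives $F(t)\le(e+t)^{C_0}$.

This proves the bounds on $E$, $B$ and $j$. Those on $v$ are in Lemma \ref{lem:v}. Finally, \eqref{wbound} bounds $\partial_tw-\Delta w$ in $L^2L^p\hookrightarrow L^{q,1}L^p$, so Lemma \ref{lem:heat} bounds $w$ in $\cX\cap L^\infty\Bes\cap L^{q,1}\dot W^{2,p}$. The remaining bounds on $u$ follow from \eqref{embed}.
\end{proof}

\subsection{Construction of solutions}

For each $n\ge1$, we solve \eqref{frozen} with the delayed coefficients
\[
(b_n,\beta_n)(t)=(u_n,B_n)(t-\tfrac1n)\quad\text{if }t\ge\tfrac1n,\qquad(b_n,\beta_n)(t)=0\quad\text{if }t<\tfrac1n .
\]
If the solution is known on $[0,\frac in]$, then the coefficients are known on $[0,\frac{i+1}n]$. Lemma \ref{lem:frozen} gives a solution on this larger interval, which extends the previous one by uniqueness. We thus obtain a global solution $(\rho_n,u_n,E_n,B_n)$. It satisfies \eqref{closing} for every $T$, so the bounds of Proposition \ref{prop:bounds} hold uniformly in $n$.

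Fix $c$. For every $T$, the fields $(u_n,B_n)$ are bounded in $L^2H^1\times L^\infty H^s$, and their time derivatives are bounded in $L^qL^p\times L^\infty H^{-1}$. By the Aubin--Lions lemma \cite{S87}, a subsequence of $(u_n,B_n)$ converges to some $(u,B)$ in $L^2_\loc([0,\infty)\times\R^2)$. The translates $(b_n,\beta_n)$ have the same limit. We may also assume that, for every $T$, $\rho_n$ converges weakly-$*$ in $L^\infty$, that $E_n$, $j_n$ and $u_n\times\beta_n$ converge weakly in $L^2L^2$, and that $\partial_tu_n-\Delta u_n$ converges weakly in $L^qL^p$ to some $g$. Then $u=e^{t\Delta}u_0+\cI g$ belongs to $\cX$.

In the continuity equation, in \eqref{weak} and in Ohm's law, each product has at most one factor which does not converge strongly. We can therefore pass to the limit. The limit is the solution of \eqref{frozen} with $(b,\beta)=(u,B)$, for which \eqref{closing} is trivial. Lemma \ref{lem:frozen} and Proposition \ref{prop:bounds} apply to it, and give \eqref{energy}, \eqref{maxprinciple} and \eqref{bounds}. This proves the first part of Theorem \ref{thm:main}. \qed

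\section{A time-weighted estimate and the Lipschitz bound}\label{sec:lip}

Two more applications of Proposition \ref{prop:stokes} give all the regularity needed for uniqueness.

\begin{proposition}\label{prop:lip}
If $s>\frac12$, then the velocity constructed above is of class $C^1$ in space at almost every time and satisfies, uniformly in $c$,
\[
\nabla u\in L^1L^\infty,\qquad t^{\frac12}\big(\norm{\nabla u}_\infty+\norm{D_uu}_2\big)\in L^2(0,T).
\]
\end{proposition}

\begin{proof}
We prove these properties for $w$ and for $v$, with $D_uw$ and $D_uv$ in place of $D_uu$.

Let $k=\min\{3,\frac1{1-s}\}>2$. For $1\le l\le k$, we have $H^s\hookrightarrow L^{2l}$. Since $j\in L^2H^s$ and $B\in L^\infty H^s$, it follows that $j\times B\in L^2L^l$. Applying \eqref{MRdrift} in $L^2L^l$, for $l=p$, $2$ and $k$, and then \eqref{GN3}, we obtain
\[
\nabla w\in L^2L^\infty,\qquad D_uw\in L^2L^2 .
\]

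Next, the field $z=t^{3/4}v$ vanishes at $t=0$ and solves $\cL z=\frac34\PP(\rho t^{-1/4}v)$. By Lemma \ref{lem:v}, we have $t^{-1/4}v\in L^{2p,1}L^{2q}$ and $\partial_tz-\Delta z\in L^{2p}L^{2q}+L^qL^p$. The uniqueness in Proposition \ref{prop:stokes} gives $z=\frac34\cS(\rho t^{-1/4}v)$. Setting $h_l(t)\bydef\norm{(\partial_tv,\nabla^2v,u\cdot\nabla v)(t)}_l$, we conclude from that proposition and Lemma \ref{lem:v} that
\[
t^{\frac34}h_{2q}\in L^{2p,1}(0,T),\qquad h_p\in L^{q,1}(0,T).
\]
Since $\frac1{3p}+\frac1{3q}=\frac12$, the inequality \eqref{GN3} and H\"older's inequality yield
\[
t^{\frac12}\big(\norm{\nabla v}_\infty+\norm{D_uv}_2\big)\lesssim h_p^{\frac13}\big(t^{\frac34}h_{2q}\big)^{\frac23}\in L^{3q,3}\cdot L^{3p,\frac32}\subset L^{2,1}\subset L^2 .
\]
As $t^{-1/2}\in L^{2,\infty}$, this also gives $\nabla v\in L^1L^\infty$. The continuity of $\nabla v$ and $\nabla w$ in space comes with \eqref{GN3}.
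\end{proof}

\section{Weak--strong uniqueness}\label{sec:unique}

For two solutions, we write $\delta\rho=\rho_1-\rho_2$, $\delta u=u_1-u_2$, and so on. We set $D_i=D_{u_i}$, and we denote by $\cL_i$ and $\cS_i$ the operators attached to $(\rho_i,u_i)$.

\begin{theorem}\label{thm:unique}
Let $(\rho_i,u_i,E_i,B_i)$, $i=1,2$, be two energy solutions of \eqref{NSM} with the same data, where $\norm{\rho_0-1}_\infty\le\varepsilon$. Suppose that
\begin{gather*}
u_2\in\cX\cap L^1C^1_b,\qquad u_2(0)=u_0,\qquad B_2\in L^\infty L^4,\qquad j_2\in L^2L^4,\\
t^{\frac12}\omega\in L^2(0,T),\qquad\text{where}\quad\omega\bydef\norm{\nabla u_2}_\infty+\norm{D_2u_2}_2 .
\end{gather*}
Then the two solutions coincide on $[0,T]$.
\end{theorem}

If $s>\frac12$, the solution of Section \ref{sec:existence} satisfies these hypotheses for every $T$, by Propositions \ref{prop:bounds} and \ref{prop:lip} and the embedding $H^s\hookrightarrow L^4$. Thus, Theorem \ref{thm:unique} completes the proof of Theorem \ref{thm:main}.

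Both pairs $(\rho_i,u_i)$ are admissible, by Lemma \ref{lem:DL}. In this section, constants may depend on $T$ and on the two solutions, but not on $t\le T$. We set
\[
R\bydef\rho_1D_1u_2-\rho_2D_2u_2\in L^qL^p,\qquad Y(t)\bydef\norm{\delta u}_{L^2_tL^4}^2<\infty .
\]

\subsection{The error due to the transport of mass}

\begin{lemma}\label{lem:null}
For all $t\le T$ and $\phi\in C_c^\infty([0,t)\times\R^2;\R^3)$,
\begin{equation}\label{Rbound}
\Big|\int_0^t\!\!\int R\cdot\phi\Big|\le C\norm{(\partial_t\phi,\nabla^2\phi)}_{L^2_tL^{4/3}}\Big(\int_0^t\tau\omega^2Y\,d\tau\Big)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
The flow of $u_2$ consists of measure-preserving $C^1$ diffeomorphisms, and $D_2$ is the derivative along its trajectories. We define $m$ by solving, on almost every trajectory, the linear differential equation
\[
D_2m=m\cdot\nabla u_2+\rho_1\delta u,\qquad m(0)=0 .
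\]
Since $\nabla u_2\in L^1L^\infty$, the inequalities of Gr\"onwall and Minkowski give $\norm{m(\tau)}_k\le C\norm{\delta u}_{L^1_\tau L^k}$. Hence
\begin{equation}\label{mbound}
m\in L^\infty L^k\quad\text{for }2\le k<\infty,\qquad\norm{m(\tau)}_4^2\le C\tau Y(\tau).
\end{equation}
The equation for $m$ is chosen so that, for every smooth $V$,
\begin{equation}\label{commute}
D_2(m\cdot\nabla V)=\rho_1\delta u\cdot\nabla V+m\cdot\nabla D_2V .
\end{equation}
Indeed, $D_2\partial_iV=\partial_iD_2V-\partial_iu_2\cdot\nabla V$. Both formulas also hold, with $D_2V=0$, when $V$ is a $C^1$ function transported by the flow, as one sees from the equation for the Jacobian matrix of the flow.

We first show that $\delta\rho=-\div m$. Fix $\tau\le T$ and $\psi\in C^1_c(\R^2)$, and let $\Psi$ solve $D_2\Psi=0$, with $\Psi(\tau)=\psi$. Then $\Psi$ has compact support and belongs to $H^1((0,\tau)\times\R^2)$. It is therefore a valid test function for the equation
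\[
\partial_t\delta\rho+\div(\delta\rho\,u_2+\rho_1\delta u)=0,\qquad\delta\rho(0)=0 .
\]
Using \eqref{commute} with $V=\Psi$, we obtain
\begin{equation}\label{divm}
\int\delta\rho(\tau)\,\psi=\int_0^\tau\!\!\int\rho_1\delta u\cdot\nabla\Psi=\int_0^\tau\!\!\int D_2(m\cdot\nabla\Psi)=\int m(\tau)\cdot\nabla\psi .
\end{equation}

Now, let $V$ be a smooth vector field. We have $\rho_1D_1V-\rho_2D_2V=\delta\rho\,D_2V+\rho_1\delta u\cdot\nabla V$. We apply \eqref{divm} at almost every time, with $\psi=\phi\cdot D_2V$, and then \eqref{commute}, to find that
\begin{align*}
\int_0^t\!\!\int(\rho_1D_1V-\rho_2D_2V)\cdot\phi
&=\int_0^t\!\!\int\big((m\cdot\nabla\phi)\cdot D_2V+\phi\cdot D_2(m\cdot\nabla V)\big)\\
&=\int_0^t\!\!\int\big((m\cdot\nabla\phi)\cdot D_2V-(m\cdot\nabla V)\cdot D_2\phi\big).
\end{align*}
The last step is an integration by parts along trajectories, with $m(0)=0$ and $\phi(t)=0$. For fixed $\phi$, the first and last expressions are continuous in $V\in\cX$, because $m\in L^\infty(L^{p'}\cap L^4)$ and $D_2\phi\in L^2L^4$. By Lemma \ref{lem:product}, they also agree for $V=u_2$. This proves \eqref{null}, and therefore
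\[
\Big|\int_0^t\!\!\int R\cdot\phi\Big|\le\int_0^t\omega\,\norm m_4\big(\norm{\nabla\phi}_4+\norm{D_2\phi}_{4/3}\big)d\tau .
\]
Sobolev's inequality gives $\norm{\nabla\phi}_4\lesssim\norm{\nabla^2\phi}_{4/3}$. Moreover, \eqref{MR}, applied backward in time with $(r,k)=(2,\frac43)$, gives
\[
\norm{u_2\cdot\nabla\phi}_{L^2_tL^{4/3}}\le\norm{u_2}_{L^4L^4}\norm{\nabla\phi}_{L^4_tL^2}\le C\norm{(\partial_t\phi,\nabla^2\phi)}_{L^2_tL^{4/3}}.
\]
The Cauchy--Schwarz inequality and \eqref{mbound} now yield \eqref{Rbound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

We introduce the corrector $z\bydef-\cS_1R\in\cX$, and we set
\[
U\bydef u_2+z\in\cX,\qquad W\bydef u_1-U\in\cV ,
\]
so that $\delta u=W+z$. Since $\cL_1u_2-\cL_2u_2=\PP R$, we have
\begin{equation}\label{Ueq}
\cL_1U=\cL_2u_2=\PP(j_2\times B_2),\qquad U(0)=u_0 .
\end{equation}
Thus, $U$ and $u_1$ solve momentum equations with the same density and the same drift.

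\subsubsection*{Estimate of the corrector}

Fix $t\le T$ and $\zeta\in C_c^\infty((0,t)\times\R^2;\R^3)$. Proposition \ref{prop:stokes}, applied to the admissible pair $(\rho_1(t-\cdot),-u_1(t-\cdot))$, provides a field $\phi$ of class $\cX$ on $[0,t]$ such that
\[
-\PP(\rho_1D_1\phi)-\Delta\phi=\PP\zeta,\qquad\phi(t)=0,\qquad\norm{(\partial_t\phi,\nabla^2\phi)}_{L^2_tL^{4/3}}\le C\norm\zeta_{L^2_tL^{4/3}}.
\]
As $z(0)=0$, the identities \eqref{product} and \eqref{pairing} give
\[
\int_0^t\!\!\int z\cdot\zeta=\int_0^t\!\!\int\cL_1z\cdot\phi=-\int_0^t\!\!\int R\cdot\phi .
\]
The fields $\phi$, $\partial_t\phi$ and $\nabla^2\phi$ belong to $L^q_tL^p\cap L^2_tL^{4/3}$. Extending $\phi$ by zero after time $t$, translating it in time, cutting off and mollifying, we approximate it in these norms by test fields as in Lemma \ref{lem:null}. Hence \eqref{Rbound} holds for $\phi$. Taking the supremum over $\zeta$, we obtain
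\begin{equation}\label{zbound}
\norm z_{L^2_tL^4}^2\le C\int_0^t\tau\omega^2Y\,d\tau .
\end{equation}

\subsubsection*{Relative energy}

Write $Q_i=(E_i,B_i)$. The next three relations are understood after integration over $(0,t)$, for almost every $t$. The first one is the energy inequality
\begin{equation}\label{e11}
\frac12\frac d{dt}\int\big(\rho_1|u_1|^2+|Q_1|^2\big)+\int\big(|\nabla u_1|^2+|j_1|^2\big)\le0 .
\end{equation}
Ohm's law gives $\int j_i\cdot cE_l=\int j_i\cdot j_l+\int(j_i\times B_l)\cdot u_l$, whenever $(i,l)\ne(1,1)$. Indeed, $u_2\times B_2\in L^2L^2$, while $u_1\times B_1\in L^2L^{4/3}$ is paired with $j_2\in L^2L^4$; and if $\Pi=\PP$, the currents are divergence free. Therefore \eqref{cross}, \eqref{Ueq} and Lemma \ref{lem:product} yield
\begin{equation}\label{e22}
\frac12\frac d{dt}\int\big(\rho_1|U|^2+|Q_2|^2\big)+\int\big(|\nabla U|^2+|j_2|^2\big)=\int(j_2\times B_2)\cdot z .
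\end{equation}
Next, $u_1$ satisfies \eqref{weak} with $(\rho,b)=(\rho_1,u_1)$ and $f=j_1\times B_1\in L^2L^1$. By \eqref{embed}, every term there is continuous in $\phi\in\cX$, so we may take $\phi=U$. We add \eqref{Ueq} paired with $u_1$, and \eqref{cross}, to obtain
\begin{equation}\label{e12}
\begin{aligned}
\frac d{dt}\int&\big(\rho_1u_1\cdot U+Q_1\cdot Q_2\big)+2\int\big(\nabla u_1:\nabla U+j_1\cdot j_2\big)\\
&=\int\big((j_1\times B_1)\cdot U+(j_2\times B_2)\cdot u_1-(j_1\times B_2)\cdot u_2-(j_2\times B_1)\cdot u_1\big)\\
&=\int\big((j_1\times\delta B)\cdot U+(j_1\times B_2)\cdot z-(j_2\times\delta B)\cdot u_1\big).
\end{aligned}
\end{equation}

Let $H\bydef\frac12\int(\rho_1|W|^2+|\delta Q|^2)$, which is bounded and vanishes initially. Adding \eqref{e11} and \eqref{e22} and subtracting \eqref{e12}, we find that
\begin{align*}
H(t)&+\int_0^t\big(\norm{\nabla W}_2^2+\norm{\delta j}_2^2\big)d\tau\\
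&\le\int_0^t\!\!\int\big((j_2\times\delta B)\cdot W-(\delta j\times\delta B)\cdot U-(\delta j\times B_2)\cdot z\big)\\
&\le\int_0^t\Big(\norm{j_2}_4\norm{\delta B}_2\norm W_4+\norm{\delta j}_2\big(\norm{\delta B}_2\norm U_\infty+\norm{B_2}_4\norm z_4\big)\Big)d\tau .
\end{align*}
Since $\rho_1\ge\frac12$, we have $\norm W_4^2\lesssim H+\norm{\nabla W}_2^2$. Young's inequality then gives
\[
H(t)+\frac12\int_0^t\norm{\nabla W}_2^2\,d\tau\le C\int_0^t\big(1+\norm{j_2}_4^2+\norm U_\infty^2\big)H\,d\tau+C\norm z_{L^2_tL^4}^2 .
\]
The coefficient of $H$ is integrable, because $U\in\cX\hookrightarrow L^2L^\infty$. By Gr\"onwall's lemma,
\begin{equation}\label{Wbound}
H(t)+\norm W_{L^2_tL^4}^2\le C\norm z_{L^2_tL^4}^2 .
\end{equation}

\subsubsection*{Conclusion}

Since $\delta u=W+z$, the estimates \eqref{zbound} and \eqref{Wbound} give
\[
Y(t)\le C\int_0^t\tau\omega^2(\tau)Y(\tau)\,d\tau .
\]
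The function $\tau\omega^2$ is integrable, so $Y=0$ on $[0,T]$ by Gr\"onwall's lemma. Thus $u_1=u_2$. It follows that $z=0$ by \eqref{zbound}, that $(E_1,B_1)=(E_2,B_2)$ by \eqref{Wbound}, and that $\rho_1=\rho_2$ by Lemma \ref{lem:DL}. \qed

\appendix

\section{Classical tools}

\subsection{Inequalities in the plane}

We refer to \cite[Chapter 2]{BCD} for the homogeneous dyadic blocks $\Delta_i$, for Besov spaces and for Bernstein's inequalities. Recall that
\[
\norm z_{\Bes}=\sum_{i\in\mathbb Z}2^{i(\frac2p-1)}\norm{\Delta_iz}_p\qquad\text{and}\qquad\Bes\hookrightarrow L^2 .
\]
For $z\in L^2(\R^2)$ and $2<k<\infty$, we use the Gagliardo--Nirenberg inequalities
\begin{gather}
\norm z_k\lesssim\norm z_2^{\frac2k}\norm{\nabla z}_2^{1-\frac2k},\label{GN1}\\
\norm z_\infty+\norm{\nabla z}_2\lesssim\norm z_2^{1-\frac q2}\norm{\nabla^2z}_p^{\frac q2},\label{GN2}\\
\norm{\nabla z}_\infty\lesssim\norm{\nabla^2z}_p^{1-\theta}\norm{\nabla^2z}_k^\theta,\qquad\tfrac{1-\theta}p+\tfrac\theta k=\tfrac12 .\label{GN3}
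\end{gather}
If the right-hand side of \eqref{GN3} is finite, then $\nabla z$ is continuous.

We also use the following form of the Brezis--Gallou\"et inequality \cite{BG80}: for all $\Lambda\ge e$,
\begin{equation}\label{BG}
\norm z_\infty^2\lesssim\norm{\nabla z}_2^2\log\Lambda+\Lambda^{-1}\big(\norm z_2^2+\norm{\nabla^2z}_p^2\big).
\end{equation}
Indeed, summing Bernstein's inequalities over $i<-N$, $|i|\le N$ and $i>N$ gives
\[
\norm z_\infty\lesssim2^{-N}\norm z_2+N^{\frac12}\norm{\nabla z}_2+2^{-Ns_*}\norm{\nabla^2z}_p ,
\]
and one takes the least integer $N$ such that $4^{Ns_*}\ge\Lambda$.

Finally, for $0<s<1$, one has the product law
\begin{equation}\label{prodlaw}
\norm{fg}_{H^s}\lesssim\big(\norm f_\infty+\norm{\nabla f}_2\big)\norm g_{H^s}.
\end{equation}
To see this, let $d_hf=f(\cdot+h)-f$ and note that
\[
\norm{d_h(fg)}_2\le\norm f_\infty\norm{d_hg}_2+\norm{d_hf}_{2/s}\norm g_{2/(1-s)} .
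\]
Then use the description of Besov norms by differences \cite[Theorem 2.36]{BCD}, with the embeddings $\dot H^1\hookrightarrow\dot B^s_{2/s,2}$ and $\dot H^s\hookrightarrow L^{2/(1-s)}$.

\subsection{Lorentz spaces}

These spaces occur only in the time variable. They increase with their second index, $L^{r,r}=L^r$, and $t^{-1/r}\in L^{r,\infty}$. One has $L^2(0,T)\hookrightarrow L^{q,1}(0,T)$, and $h\in L^{r,\ell}$ implies $|h|^\theta\in L^{r/\theta,\ell/\theta}$. H\"older's inequality holds, with the reciprocals of both indices adding up. Young's inequality holds in the form
\begin{equation}\label{young}
L^{r_1,\infty}*L^{r_2,\ell}\subset L^{r,\ell},\qquad1+\tfrac1r=\tfrac1{r_1}+\tfrac1{r_2},\quad1<r,r_1,r_2<\infty,\quad1\le\ell\le\infty;
\end{equation}
see \cite{ON63}. For a Banach space $Z$, $1<r_0<r_1<\infty$ and $0<\theta<1$, one has \cite[Section 1.18.6]{T78}
\begin{equation}\label{realinterp}
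(L^{r_0}Z,L^{r_1}Z)_{\theta,1}=L^{r,1}Z,\qquad\tfrac1r=\tfrac{1-\theta}{r_0}+\tfrac\theta{r_1},
\end{equation}
with constants independent of $T$.

\subsection{Parabolic estimates}

For $1\le k\le l\le\infty$, $n\geq0$ and some $\kappa>0$, the heat flow satisfies
\begin{equation}\label{kernel}
\norm{\nabla^ne^{t\Delta}f}_l\lesssim t^{-\frac n2-\frac1k+\frac1l}\norm f_k,\qquad\norm{e^{t\Delta}\Delta_if}_k\lesssim e^{-\kappa4^it}\norm{\Delta_if}_k ;
\end{equation}
see \cite[Lemma 2.4]{BCD} for the second bound. For $1<r,k<4$, one has
\begin{equation}\label{MR}
\norm{(\partial_t\cI g,\nabla^2\cI g)}_{L^rL^k}+\norm{\nabla\cI g}_{L^{r^*}L^{k^*}}\lesssim\norm g_{L^rL^k}.
\end{equation}
The bound on the first term is the maximal regularity of the heat equation \cite[Theorem 7.3]{LR02}. The bound on the second follows from \eqref{young}, since $\norm{\nabla e^{t\Delta}f}_{k^*}\lesssim t^{-3/4}\norm f_k$. The constant is independent of $T$ and, by interpolation, locally bounded in $(r,k)$.

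\begin{lemma}\label{lem:heat}
Let $u_0$ and $g$ be divergence free, let $b\in L^4L^4$, and set $z=e^{t\Delta}u_0+\cI g$. With constants independent of $T$, one has $\norm{\cI g}_\cX\lesssim\norm g_{L^qL^p}$ and
\begin{multline*}
\norm z_{\cX\cap L^\infty\Bes}+\norm{(\partial_tz,\nabla^2z,b\cdot\nabla z)}_{L^{q,1}L^p}+\norm{t^{-\frac14}z}_{L^{2p,1}L^{2q}}\\
\lesssim\big(1+\norm b_{L^4L^4}\big)\big(\norm{u_0}_{\Bes}+\norm g_{L^{q,1}L^p}\big).
\end{multline*}
\end{lemma}

\begin{proof}
The energy identity for the heat flow and \eqref{GN1} give $\norm{e^{t\Delta}f}_{L^{q'}L^{p'}}\lesssim\norm f_2$. By duality, $\norm{\cI g(t)}_2\lesssim\norm g_{L^qL^p}$, and continuity in time follows by density. Together with \eqref{MR}, this proves the first claim.

Next, we bound $\nabla^nz$ in $L^{r,1}L^k$ for
\[
(n,r,k)=(2,q,p),\qquad(1,q^*,p^*),\qquad(0,(2p)^*,2q).
\]
In each case, $\frac2r+\frac2k=n+1$. Since $\norm{e^{-\kappa4^it}}_{L^{r,1}}\lesssim2^{-2i/r}$, Bernstein's inequality and \eqref{kernel} give
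\[
\norm{\nabla^ne^{t\Delta}\Delta_iu_0}_{L^{r,1}L^k}\lesssim2^{i(\frac2p-1)}\norm{\Delta_iu_0}_p ,
\]
and we sum over $i$. For $\cI g$, the case $n=2$ follows from \eqref{MR} and \eqref{realinterp}. The other two cases follow from \eqref{kernel} and \eqref{young}, because the exponent $\gamma=\frac n2+\frac1p-\frac1k$ lies in $(0,1)$ and $1+\frac1r=\gamma+\frac1q$. The bounds on $\partial_tz=\Delta z+g$, on $b\cdot\nabla z$ and on $t^{-1/4}z$ now follow from H\"older's inequality.

Finally, $e^{t\Delta}$ is bounded on $\Bes$, and \eqref{kernel} gives
\[
\norm{e^{t\Delta}f}_{\Bes}\lesssim\sum_i2^{\frac{2i}{q'}}e^{-\kappa4^it}\norm f_p\lesssim t^{-\frac1{q'}}\norm f_p .
\]
As $t^{-1/q'}\in L^{q',\infty}$, this yields $\norm{\cI g(t)}_{\Bes}\lesssim\norm g_{L^{q,1}L^p}$.
\end{proof}

\subsection{The continuity equation}

We need only the following case of the theory of DiPerna and Lions \cite[Section II]{DL89}.

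\begin{lemma}\label{lem:DL}
Let $b\in L^2H^1$ be divergence free and let $\rho_0\in L^\infty$. Then $\partial_t\rho+\div(\rho b)=0$ has a unique bounded weak solution with datum $\rho_0$. It belongs to $C([0,T];L^1_\loc)$, and $\norm{\rho(t)-\lambda}_\infty=\norm{\rho_0-\lambda}_\infty$ for all $t\le T$ and $\lambda\in\R$.
\end{lemma}

The last equality is the maximum principle for $\rho-\lambda$, applied forward and backward in time.

\begin{thebibliography}{99}

\bibitem{AG20}
D.~Ars\'enio and I.~Gallagher.
Solutions of Navier--Stokes--Maxwell systems in large energy spaces.
{\em Trans. Amer. Math. Soc.}, 373(6):3853--3884, 2020.

\bibitem{AHS}
D.~Ars\'enio, H.~Houamed, and B.~Said-Houari.
Global unique solutions to the planar inhomogeneous Navier--Stokes--Maxwell equations.
{\em J. Differential Equations}, 446:113661, 2025. Numbering refers to arXiv:2403.18500.

\bibitem{BCD}
H.~Bahouri, J.-Y. Chemin, and R.~Danchin.
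{\em Fourier analysis and nonlinear partial differential equations}.
Springer, Heidelberg, 2011.

\bibitem{BG80}
H.~Brezis and T.~Gallou\"et.
Nonlinear Schr\"odinger evolution equations.
{\em Nonlinear Anal.}, 4(4):677--681, 1980.

\bibitem{CKN}
L.~Caffarelli, R.~Kohn, and L.~Nirenberg.
Partial regularity of suitable weak solutions of the Navier--Stokes equations.
{\em Comm. Pure Appl. Math.}, 35(6):771--831, 1982.

\bibitem{CSV24}
T.~Crin-Barat, S.~\v Skondri\'c, and A.~Violini.
Relative energy method for weak-strong uniqueness of the inhomogeneous Navier--Stokes equations.
arXiv:2404.12858, 2024.

\bibitem{D24}
R.~Danchin.
Global well-posedness for 2D inhomogeneous viscous flows with rough data via dynamic interpolation.
arXiv:2404.02541, 2024.

\bibitem{DM12}
R.~Danchin and P.~B. Mucha.
A Lagrangian approach for the incompressible Navier--Stokes equations with variable density.
{\em Comm. Pure Appl. Math.}, 65(10):1458--1480, 2012.

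\bibitem{DW23}
R.~Danchin and S.~Wang.
Global unique solutions for the inhomogeneous Navier--Stokes equations with only bounded density, in critical regularity spaces.
{\em Comm. Math. Phys.}, 399(3):1647--1688, 2023.

\bibitem{DL89}
R.~J. DiPerna and P.-L. Lions.
Ordinary differential equations, transport theory and Sobolev spaces.
{\em Invent. Math.}, 98(3):511--547, 1989.

\bibitem{FR60}
E.~Frieman and M.~Rotenberg.
On hydromagnetic stability of stationary equilibria.
{\em Rev. Modern Phys.}, 32:898--902, 1960.

\bibitem{HSWZa}
T.~Hao, F.~Shao, D.~Wei, and Z.~Zhang.
On the density patch problem for the 2-D inhomogeneous Navier--Stokes equations.
arXiv:2406.07984, 2024.

\bibitem{HSWZb}
T.~Hao, F.~Shao, D.~Wei, and Z.~Zhang.
Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density.
arXiv:2406.19907, 2024.

\bibitem{H06}
D.~Hoff.
Uniqueness of weak solutions of the Navier--Stokes equations of multidimensional, compressible flow.
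{\em SIAM J. Math. Anal.}, 37(6):1742--1760, 2006.

\bibitem{LR02}
P.~G. Lemari\'e-Rieusset.
{\em Recent developments in the Navier--Stokes problem}.
Chapman \& Hall/CRC, Boca Raton, 2002.

\bibitem{M10}
N.~Masmoudi.
Global well posedness for the Maxwell--Navier--Stokes system in 2D.
{\em J. Math. Pures Appl.}, 93:559--571, 2010.

\bibitem{ON63}
R.~O'Neil.
Convolution operators and $L(p,q)$ spaces.
{\em Duke Math. J.}, 30:129--142, 1963.

\bibitem{PT23}
C.~Prange and J.~Tan.
Free boundary regularity of vacuum states for incompressible viscous flows in unbounded domains.
Preprint, 2023.

\bibitem{S87}
J.~Simon.
Compact sets in the space $L^p(0,T;B)$.
{\em Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\bibitem{S25}
S.~\v Skondri\'c.
Inhomogeneous 2D Navier--Stokes equations: existence, uniqueness, stability, continuity in time and energy conservation of weak solutions.
arXiv:2504.16638, 2025.

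\bibitem{T78}
H.~Triebel.
{\em Interpolation theory, function spaces, differential operators}.
North-Holland, Amsterdam, 1978.

\bibitem{Z20}
P.~Zhang.
Global Fujita--Kato solution of 3-D inhomogeneous incompressible Navier--Stokes system.
{\em Adv. Math.}, 363:107007, 2020.

\end{thebibliography}

\end{document}
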